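# Skew-orthogonal Jacobi polynomials for real asymmetric random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann, Kieburg and Phillips solved the asymmetric Wishart ensemble with skew-orthogonal Laguerre polynomials. We extend this to the Jacobi level. The model is a truncated random oblique projection: a corner of $g\Pi g^{-1}$, where $\Pi$ is a projection and $g$ is, for example, an induced Ginibre matrix or a Brownian motion on $GL_n(\mathbb R)$. We prove that its eigenvalues are Pfaffian, and we find the skew-orthogonal polynomials, their norms and the kernel in closed form. The Laguerre theorem is a limiting case. We also solve the complex and quaternionic versions.

## 1. Previous results and what is new

In the solvable ensembles of real asymmetric $N\times N$ matrices, the eigenvalue density has the form

$$
\frac1{Z_N}\,|\Delta(x,z,\bar z)|\prod_{i=1}^k h(x_i)\prod_{j=1}^l 2w(z_j),\qquad k+2l=N. \tag{1}
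$$

Here $x_1<\dots<x_k$ are the real eigenvalues, the $z_j\in\mathbb C_+$ are ordered by real part, and $\Delta$ is the Vandermonde product of all $N$ eigenvalues. Any such density gives a Pfaffian point process [1, 2]. Its kernel is built from the skew-orthogonal polynomials (SOP) of

$$
\begin{aligned}
\langle f_1,f_2\rangle={}&\iint_{x<y}\big(f_1(x)f_2(y)-f_1(y)f_2(x)\big)h(x)h(y)\,dx\,dy\\
&+2i\int_{\mathbb C_+}\big(f_1(z)f_2(\bar z)-f_1(\bar z)f_2(z)\big)w(z)\,d^2z .
\end{aligned}\tag{2}
$$

To my knowledge, the explicit solutions known so far are of three kinds:

- **Monomial:** Ginibre, spherical and truncated orthogonal matrices, and their induced versions and products [3, 4, 5].
- **Hermite:** the elliptic ensemble, solved by Forrester and Nagao [6].
- **Laguerre:** the asymmetric Wishart ensemble [7], solved by Akemann, Kieburg and Phillips [1] and analysed further by Byun and Noda [8].

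In the complex class, Akemann, Nagao, Parra and Vernizzi [9] found weights on an ellipse for the Gegenbauer polynomials and for Jacobi polynomials with one parameter equal to $\pm\frac12$. Quaternionic analogues are in [10]; see [11] for a recent account. The authors of [9] state that they know no matrix model with a Gegenbauer or Jacobi kernel, apart from normal matrices.

This paper gives a matrix model of Jacobi type in all three classes and solves it at finite $N$. Compared with [1], the model has a second rectangularity parameter, and the single non-Hermiticity parameter is replaced by a measure. The Jacobi parameters are arbitrary non-negative integers. Our weights are different from the hard-wall weights of [9].

## 2. Results

### The model

Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, with $\beta=1,2,4$, and let $U_m$ be the unitary group of $\mathbb F^m$. Write $|T|=|\det T|$, using the Dieudonné determinant over $\mathbb H$, so that $T$ has real Jacobian $|T|^\beta$ on $\mathbb F^m$.

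Factor $g\in GL_m(\mathbb F)$ as $g=kR$, with $k\in U_m$ and $R$ upper triangular with positive diagonal $t(g)=(t_1,\dots,t_m)$. Put $\rho_i=\frac{m+1}2-i$.

**Definition.** Let $\mu$ be a nonzero positive measure on $(0,\infty)$. A finite measure $\sigma_m$ on $GL_m(\mathbb F)$ has *type $\mu$* if it is absolutely continuous, is invariant under left and right multiplication by $U_m$, and has image $\bigotimes_i t_i^{\beta\rho_i}\mu(dt_i)$ under $t$. A random matrix has type $\mu$ if its law is such a measure, normalised.

This is the analogue, for all three fields, of the Pólya ensembles of Kieburg and Kösters [12]. Set

$$
\Lambda(p)=\int t^p\mu(dt)\int t^{-p}\mu(dt).
$$

If $\Lambda(p)$ is finite, then $\Lambda$ is finite on $[-p,p]$.

**Examples.**

1. *Induced Ginibre matrices* have density proportional to $|g|^{\beta L}e^{-\beta\operatorname{Tr}gg^*/2}$ on $GL_n(\mathbb F)$, with $L>-1$. The QR Jacobian gives $\mu(dt)\propto t^{\beta(L+(n+1)/2)-1}e^{-\beta t^2/2}dt$.
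2. *Brownian motion.* Let $dg=\circ\,d\mathsf W\,g$, where $g_0$ is Haar on $U_n$ and the real components of $\mathsf W$ are independent standard Brownian motions. Apply Itô's formula to $g=kR$, with $d\mathsf W'=k^*d\mathsf W\,k$. It gives $d\log t_i=\operatorname{Re}d\mathsf W'_{ii}+\frac\beta2\big((n-i)-(i-1)\big)du$ (cf. [13]). So at time $u>0$ the matrix has lognormal type, with $\Lambda(p)=e^{up^2}$ for every $n$.
3. *Products.* For independent bi-invariant matrices, $t(gg')$ has the law of $t(g)t(g')$. So the class is closed under independent products, and $\Lambda$ multiplies.

Fix integers $a,b\ge0$ and put $s=a+b$, $n=2N+s$. Let $\Pi_p$ be the projection onto the first $p$ coordinates. For $g\in GL_n(\mathbb F)$ of type $\mu$, define

$$
X=X(g)=\text{the upper left }N\times N\text{ block of }\;g\,\Pi_{N+a}\,g^{-1}. \tag{3}
$$

If $g$ is instead Haar on $U_n$, then $X$ is the Hermitian Jacobi ensemble [14, Ch. 3]. Its eigenvalue density on $[0,1]^N$ is proportional to

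$$
|\Delta(x)|^\beta\prod_i x_i^{\beta(a+1)/2-1}(1-x_i)^{\beta(b+1)/2-1}. \tag{4}
$$

This is the limit $L\to\infty$ in Example 1 and $u\to0$ in Example 2.

Let $P_k$ be the monic Jacobi polynomials for $(f_1,f_2)=\int_0^1f_1f_2\,x^a(1-x)^bdx$. Their squared norms are

$$
H_k=\frac{k!\,(k+a)!\,(k+b)!\,(k+s)!}{(2k+s)!\,(2k+s+1)!}.
$$

### The real case

Let $\langle\cdot,\cdot\rangle_0$ be (2) with $w=0$ and $h=h_0:=x^{(a-1)/2}(1-x)^{(b-1)/2}\mathbf 1_{(0,1)}$. This is the skew product of the Jacobi orthogonal ensemble. Put

$$
\lambda_k=\Lambda\Big(k+\frac{s+1}2\Big),\qquad r_k=\frac{4\lambda_k\lambda_{k+1}H_k}{2k+s+2}.
$$

The numbers $\lambda_0,\dots,\lambda_{N-1}$ are finite because $\sigma_n$ is finite.

**Theorem 1.** *Let $\mathbb F=\mathbb R$ and $N\ge2$, and let $g$ have type $\mu$.*

*(i) The eigenvalues of $X$ have density (1). The weights $h,w$, defined in Section 4, depend only on $\mu,a,b$.*

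*(ii) Whenever $\lambda_k,\lambda_l<\infty$,*
$$
\langle P_k,P_l\rangle=\lambda_k\lambda_l\,\langle P_k,P_l\rangle_0 .
$$

*(iii) In all degrees $j$ with $\lambda_j<\infty$, the monic SOP are*
$$
q_{2k}=P_{2k},\qquad q_1=P_1,\qquad q_{2k+1}=P_{2k+1}-\frac{r_{2k}}{r_{2k-1}}P_{2k-1}\quad(k\ge1).
$$
*That is, $\langle q_{2k},q_{2l}\rangle=\langle q_{2k+1},q_{2l+1}\rangle=0$ and $\langle q_{2k},q_{2l+1}\rangle=r_{2k}\delta_{kl}$. For even $N$, the polynomial kernel of the Pfaffian process is*
$$
\mathcal K_N(z,z')=\sum_{j=0}^{N-2}\frac{P_{j+1}(z)P_j(z')-P_j(z)P_{j+1}(z')}{r_j}.
$$

Explicitly,

$$
\frac{r_j}{r_{j-1}}=\frac{\lambda_{j+1}}{\lambda_{j-1}}\cdot\frac{j(j+a)(j+b)(j+s)}{(2j+s-1)(2j+s)(2j+s+1)(2j+s+2)}. \tag{5}
$$

For Brownian motion, $\lambda_{j+1}/\lambda_{j-1}=e^{2u(2j+s+1)}$. We then have an infinite family of SOP for weights independent of $N$. For induced Ginibre matrices, $\lambda_k\propto\Gamma\big(\frac{L+N+k+s+1}2\big)\Gamma\big(\frac{L+N-k}2\big)$ for $k<L+N$, so

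$$
\frac{\lambda_{j+1}}{\lambda_{j-1}}=\frac{L+N+j+s}{L+N-j-1}. \tag{6}
$$

**Proposition 2.** *In the real induced Ginibre case,*
$$
h(x)=c\,|x|^{a/2}|1-x|^{b/2}\int_0^\infty r^{L+n/2}K_{a/2}(r|x|)\,K_{b/2}(r|1-x|)\,dr,
$$
*where $c$ is fixed by $\int h=\lambda_0\int h_0$. Define $\eta(1-1/x)=|x|^{L+N+1}h(x)$ and write $1-1/z=\varrho e^{i\theta}$. Then*
$$
w(z)=\frac{|z|^{-2(L+N+1)}}{\pi}\int_{\mathbb R}\eta(\varrho e^{v})\,\eta(\varrho e^{-v})\,\frac{\sin\theta\,\cosh v}{\sinh^2v+\sin^2\theta}\,dv .
$$

Section 8 derives the Laguerre SOP of [1] from Theorem 1 by letting $b,L\to\infty$.

### The complex and quaternionic cases

**Theorem 3.** *Let $g$ have type $\mu$. There is a weight $W$ on $\mathbb C$, depending only on $\mathbb F,\mu,a,b$, for which the following holds. Each identity is asserted in the degrees where the corresponding norms are finite.*

*(i) For $\mathbb F=\mathbb C$, the eigenvalue density of $X$ is proportional to $|\Delta(z)|^2\prod W(z_j)$, and*
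$$
\int_{\mathbb C}P_k\overline{P_l}\,W\,d^2z=\Lambda(2k+s+1)\,H_k\,\delta_{kl}.
$$

*(ii) For $\mathbb F=\mathbb H$, the density is proportional to*
$$
\prod_{i<j}|z_i-z_j|^2|z_i-\bar z_j|^2\prod_j|z_j-\bar z_j|^2W(z_j).
$$
*Let $\tilde P_k,\tilde H_k$ be $P_k,H_k$ with parameters $(2a,2b)$, and put $e_k=2(k+s+1)\tilde H_{k+1}\Lambda(2k+2s+2)$. The SOP of*
$$
\langle f_1,f_2\rangle_{\mathbb H}=\int_{\mathbb C}\big(f_1(z)f_2(\bar z)-f_1(\bar z)f_2(z)\big)(z-\bar z)W\,d^2z
$$
*are $q_0=1$, $q_{2k}=\tilde P_{2k}+\frac{e_{2k-1}}{e_{2k-2}}q_{2k-2}$ and $q_{2k+1}=\tilde P_{2k+1}$, with $\langle q_{2k},q_{2k+1}\rangle_{\mathbb H}=e_{2k}$.*

The proofs have two parts. Triangularising two projections simultaneously gives the product form of the density (Sections 3 and 4). Representation theory of $GL_n$ then evaluates the inner products without using a formula for the weights (Sections 5 and 6).

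## 3. Block decomposition of a measure of type $\mu$

Give $U_m$ the metric $\frac12\operatorname{Re}\operatorname{Tr}\xi\xi^*$. Let $v_m$ be its volume, with $v_0=1$. Over $\mathbb R$, $v_m=\prod_{j=1}^m2\pi^{j/2}/\Gamma(j/2)$.

We use the following uniqueness fact.

**(U)** *A finite bi-invariant measure on a product of groups $GL_m(\mathbb F)$ is determined by its image under $t$.*

Indeed, such a measure is determined by its integrals against the spherical functions
$$
\varphi_\xi(g)=\int\prod_j t_j(gk)^{-\beta\rho_j+i\xi_j}\,dk,\qquad \xi\text{ real},
$$
see [15, Ch. IV]. Since $\varphi_0\le1$, Fubini's theorem and right invariance turn these into integrals of $\prod_j t_j^{-\beta\rho_j+i\xi_j}$.

**Lemma 4.** *Let $g\in GL_n(\mathbb F)$ have type $\mu$, with bi-invariant density $\psi$. For every $m\le n$ there is a unique $\sigma_m$ of type $\mu$. Let $n=\sum m_j$, let $T$ be block upper triangular with diagonal blocks $T_j$ of size $m_j$, and let $\bar\psi$ be the integral of $\psi(T)$ over the off-diagonal blocks. Then*
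$$
\bar\psi\,\prod_j dT_j=\frac1{v_n\|\sigma_n\|}\prod_j v_{m_j}|T_j|^{-\beta(n-m_j)/2}\,\sigma_{m_j}(dT_j), \tag{7}
$$
*where $\|\sigma_n\|$ is the total mass.*

*Proof.* Put $m_{>j}=\sum_{l>j}m_l$ and $m_{<j}=\sum_{l<j}m_l$. The block QR decomposition $g=kT$, with $k\in U_n/\prod U_{m_j}$, has Jacobian $\prod|T_j|^{\beta m_{>j}}$. So
$$
\mathsf P=\frac{v_n}{\prod v_{m_j}}\,\bar\psi\,\prod_j|T_j|^{\beta m_{>j}}dT_j
$$
is a probability measure on $\prod GL_{m_j}$. It is bi-invariant, and its image under $t$ is the law of $t(g)$, which is a product. By (U), $\mathsf P$ is the product of its marginals.

We have $\rho^{(n)}_{m_{<j}+i}=\rho^{(m_j)}_i+\frac12(m_{>j}-m_{<j})$. Hence the $j$-th marginal, multiplied by $|T_j|^{-\beta(m_{>j}-m_{<j})/2}$ and by a constant, has type $\mu$. It is finite because $\Lambda(\beta\frac{n-1}2)<\infty$, and it is unique by (U). Thus
$$
\mathsf P=\|\sigma_n\|^{-1}\prod_j|T_j|^{\beta(m_{>j}-m_{<j})/2}\sigma_{m_j}(dT_j).
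$$
Comparing the two expressions for $\mathsf P$ gives (7). ∎

In particular, for each $d\le N$ there is a *size-$d$ model*: (3) with $N$ replaced by $d$ and with the same $\mu,a,b$.

## 4. The joint eigenvalue density

For $T=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in GL_{2d}(\mathbb F)$, let $X(T)$ be the upper left $d\times d$ block of $T\Pi_dT^{-1}$. Generically $X(T)=A(A-BD^{-1}C)^{-1}$. Let $\nu_d$ be the image under $T\mapsto X(T)$ of the measure

$$
\frac{4^dv_{2d}}{v_d^4}\Big(|D|^a|C|^b|T|^{-s/2}\Big)^\beta\sigma_{2d}(dT). \tag{8}
$$

Over $\mathbb R$ the constant is $\pi$ for $d=1$ and $2$ for $d=2$.

Multiplying $T$ on either side by block diagonal matrices changes $X(T)$ only by a similarity. A generic $T$ can be reduced in this way to

$$
\begin{pmatrix}X'&X'-I\\I&I\end{pmatrix},\qquad\text{for which } |T|=1,\quad X(T)=X'. \tag{9}
$$

To do so, multiply on the right by $\operatorname{diag}(C^{-1},D^{-1})$ and on the left by $\operatorname{diag}((AC^{-1}-BD^{-1})^{-1},I)$.

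By (9), the rational maps $T\mapsto X(T)$ and $g\mapsto X(g)$ are onto. They are therefore submersions off a proper algebraic set. So $\nu_d$ and the law of $X$ have densities. In particular, $X$ almost surely has simple spectrum avoiding $0$ and $1$.

Let $\operatorname{Syl}(X_1,X_2)$ be the absolute real determinant of $\xi\mapsto\xi X_1-X_2\xi$.

**Proposition 5.** *Let $N=N_1+\dots+N_r$. Let $\phi\ge0$ be measurable and similarity invariant in each argument. Sum over all $X$-invariant flags in $\mathbb F^N$ whose successive quotients have dimensions $N_j$, and let $X_j$ be the induced maps on the quotients. Then*
$$
\mathbb E\sum_{\rm flags}\phi(X_1,\dots,X_r)=\frac1{Z_N}\int\phi\,\prod_{j<i}\operatorname{Syl}(X_j,X_i)\prod_j\nu_{N_j}(dX_j), \tag{10}
$$
*where*
$$
Z_N=\frac{4^N\,v_{2N+s}\,v_a\,v_b}{v_N\,v_{N+s}\,v_{N+a}\,v_{N+b}}\prod_{k=0}^{N-1}\Lambda\Big(\beta\big(k+\tfrac{s+1}2\big)\Big).
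$$

The proof adapts the generalised Schur decompositions of [4, 7] to a pair of projections.

*Proof.* Use blocks of sizes $2N_1,\dots,2N_r,s$, omitting the last if $s=0$. Since $g$ is bi-invariant under permutations, we may replace $\Pi_N$ and $\Pi_{N+a}$ by
$$
E=\operatorname{diag}(\Pi_{N_1},\dots,\Pi_{N_r},0),\qquad F=\operatorname{diag}(\Pi_{N_1},\dots,\Pi_{N_r},\Pi_a).
$$
Put $Q=gFg^{-1}$, so that $X$ is $EQ$ restricted to $\operatorname{ran}E$. Let $U_E,U_F$ be the centralisers of $E,F$ in $U_n$, and let $\mathcal B$ be the block upper triangular group. Consider the map
$$
\Psi(k_1,T,k_2)=k_1Tk_2^{-1}
$$
on $U_E\times\mathcal B\times U_F$, modulo the natural free action of $(U_E\cap\mathcal B)\times(U_F\cap\mathcal B)$. The product of the volumes of $U_E/(U_E\cap\mathcal B)$ and $U_F/(U_F\cap\mathcal B)$ is
$$
V=\frac{v_Nv_{N+s}\,v_{N+a}v_{N+b}}{v_s\,v_av_b\prod_jv_{N_j}^4}.
$$

*Step 1: the fibres.* Call a subspace $\mathcal W$ of dimension $2d$ *balanced* if it is invariant under $E$ and $Q$ and both have rank $d$ on it.

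An $E$-invariant subspace is the sum of its intersections with $\operatorname{ran}E$ and $\ker E$. So $U_E$ acts transitively on $E$-invariant flags with given dimensions and ranks. The same holds for $F$. Applying $k_1$ to the standard flag therefore identifies $\Psi^{-1}(g)$ with the flags of balanced subspaces of dimensions $2(N_1+\dots+N_j)$.

Suppose $X$ and $X-I$ are invertible. Then $Q$ is injective on $\operatorname{ran}E$. Also $\operatorname{ran}E\cap\operatorname{ran}Q=0$, since $X$ fixes any vector in this intersection. So for an $X$-invariant subspace $\mathcal Y$, the sum $\mathcal Y\oplus Q\mathcal Y$ is direct and balanced. Conversely, if $\mathcal W$ is balanced, then $\mathcal Y=E\mathcal W$ is $X$-invariant, and $\mathcal W=\mathcal Y\oplus Q\mathcal Y$ by dimension.

Thus $\Psi^{-1}(g)$ is in bijection with the flags in (10). Since $ETFT^{-1}E$ is block triangular, $X_j$ is similar to $X(T_j)$.

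*Step 2: the Jacobian.* By invariance it suffices to work at $(1,T,1)$. The differential there is $(\xi,\delta T,\zeta)\mapsto\xi T+\delta T-T\zeta$. We use the strictly lower blocks of $\xi$ and $\zeta$ as coordinates. The term $\delta T$ fills the block upper triangle. For $i>j$, block $(i,j)$ of the image is
$$
\sum_{l\le j}\xi_{il}T_{lj}-\sum_{l\ge i}T_{il}\zeta_{lj}.
$$
This system is triangular when ordered by $i-j$. So the Jacobian is $J=\prod_{i>j}J_{ij}$, where $J_{ij}$ is the absolute determinant of $(\xi_{ij},\zeta_{ij})\mapsto\xi_{ij}T_j-T_i\zeta_{ij}$.

First let $i\le r$. Commutation with $E$ and $F$ gives $\xi_{ij}=\operatorname{diag}(\xi_1,\xi_2)$ and $\zeta_{ij}=\operatorname{diag}(\zeta_1,\zeta_2)$, with entries of size $N_i\times N_j$. We claim that
$$
J_{ij}=|T_i|^{\beta N_j}|T_j|^{\beta N_i}\operatorname{Syl}\big(X(T_j),X(T_i)\big).
$$
For block diagonal $G,G'$ we have
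$$
\xi T_j-GT_iG'\zeta=G\big(G^{-1}\xi\,T_j-T_i\,G'\zeta\big).
$$
So replacing $T_i$ by $GT_iG'$ multiplies $J_{ij}$ by $|G|^{2\beta N_j}|G|^{-\beta N_j}|G'|^{\beta N_j}$. The right side of the claim changes by the same factor. The same argument applies to $T_j$.

We may therefore assume both blocks have the form (9). The four components of the map are then
$$
\xi_1X_j-X_i\zeta_1,\quad \xi_1(X_j-I)-(X_i-I)\zeta_2,\quad \xi_2-\zeta_1,\quad \xi_2-\zeta_2 .
$$
Eliminate $\zeta_1,\zeta_2$ using the last two components. The difference of the first two becomes $\xi_1-\xi_2$, which eliminates $\xi_2$. What remains is $\xi_1X_j-X_i\xi_1$. This proves the claim.

Now let $i=r+1$. Then $\xi_{ij}=(0,\xi_2)$ with $\xi_2$ of size $s\times N_j$, and $\zeta_{ij}=\operatorname{diag}(\zeta_1,\zeta_2)$ with sizes $a\times N_j$ and $b\times N_j$. Removing $T_{r+1}$ as we removed $G$ gives a factor $|T_{r+1}|^{\beta N_j}$ and leaves the map $(\xi_2C_j,\xi_2D_j)-\zeta_{ij}$. After eliminating $\zeta_{ij}$, the first $a$ rows of $\xi_2D_j$ and the last $b$ rows of $\xi_2C_j$ remain. Hence
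$$
J_{r+1,j}=\big(|T_{r+1}|^{N_j}|D_j|^a|C_j|^b\big)^\beta .
$$

Altogether,
$$
J=|T_{r+1}|^{\beta N}\prod_{j\le r}\Big(|T_j|^{N-N_j}|D_j|^a|C_j|^b\Big)^\beta\prod_{j<i\le r}\operatorname{Syl}\big(X(T_j),X(T_i)\big).
$$

*Step 3: integration.* By the area formula, the left side of (10) is $V\int_{\mathcal B}\phi\,\psi\,J\,dT$. Both $\phi$ and $J$ depend only on the diagonal blocks, so (7) applies.

For $j\le r$, the powers of $|T_j|$ combine to $|T_j|^{-\beta s/2}$, as in (8). The powers of $|T_{r+1}|$ cancel, and that block integrates to $v_s\|\sigma_s\|$. Finally,
$$
\|\sigma_n\|=\|\sigma_s\|\prod_{k<N}\Lambda\Big(\beta\big(k+\tfrac{s+1}2\big)\Big).
$$
Collecting the constants gives (10). ∎

Taking $r=1$ shows that **the spectrum in the size-$d$ model has the same law as under $\nu_d/Z_d$.**

**Proof of Theorem 1(i).** Define $h$ by $\nu_1=h(x)\,dx$. Restrict $\nu_2$ to matrices with non-real spectrum, and define $w$ by letting $4\operatorname{Im}z\;w(z)\,d^2z$ be its image under the eigenvalue $z\in\mathbb C_+$.

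Apply (10) with $k$ parts equal to $1$, followed by $l$ parts equal to $2$. Take $\phi$ supported where the first $k$ arguments increase and the last $l$ have non-real eigenvalues with increasing real parts. Almost surely, exactly one flag qualifies if $X$ has $k$ real eigenvalues, and none qualifies otherwise.

Over $\mathbb R$, $\operatorname{Syl}$ is the product of the distances between the two spectra. Since $4\operatorname{Im}z=2|z-\bar z|$, we obtain (1). ∎

Over $\mathbb R$, the formula for $v_m$ gives
$$
\frac{Z_N}{Z_{N-1}}=\lambda_{N-1}\frac{\Gamma(\frac N2)\Gamma(\frac{N+s}2)\Gamma(\frac{N+a}2)\Gamma(\frac{N+b}2)}{\sqrt\pi\,\Gamma(N+\frac s2)\Gamma(N+\frac{s-1}2)},\qquad Z_0=1.
$$
By the duplication formula,
$$
Z_1=\lambda_0\int h_0,\qquad Z_2=\lambda_0\lambda_1\frac{4\,a!\,b!}{(s+2)!}=\lambda_0\lambda_1\frac{4H_0}{s+2}. \tag{11}
$$

## 5. Two lemmas from representation theory

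For a partition $\kappa$ with at most $N$ parts, put
$$
\Phi_\kappa(x)=\frac{\det[P_{\kappa_i+N-i}(x_j)]}{\det[x_j^{N-i}]},\qquad
\hat\kappa=(\kappa_1,\dots,\kappa_N,0^s,-\kappa_N,\dots,-\kappa_1).
$$
A symmetric polynomial is evaluated on a matrix through its eigenvalues. The next lemma is a form of the Berezin–Karpelevich formula [16]. We include a proof.

**Lemma 6.** *The function $g\mapsto\Phi_\kappa(X(g))$ on $GL_n(\mathbb C)$ is a matrix coefficient of the irreducible rational representation of highest weight $\hat\kappa$.*

*Proof.* We use the following case of the Cartan–Helgason theorem [17, §12.3]. In an irreducible rational representation, the space of vectors fixed by $GL_p\times GL_{n-p}$ has dimension at most one. For $p=N$ it is zero unless the highest weight is some $\hat\kappa$.

Consider the regular functions that are left invariant under $GL_N\times GL_{n-N}$ and right invariant under $GL_{N+a}\times GL_{N+b}$. By the theorem, they form a direct sum $\bigoplus_\kappa\mathcal I_\kappa$, where $\mathcal I_\kappa$ consists of matrix coefficients of highest weight $\hat\kappa$ and $\dim\mathcal I_\kappa\le1$. The summands are orthogonal in $L^2(U(n))$.

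Order partitions first by size and then lexicographically. Let $S_\kappa$ be the Schur polynomial and $\pi_\kappa$ the corresponding polynomial representation. The function
$$
S_\kappa(X(g))=\operatorname{Tr}\big[\pi_\kappa(\Pi_N)\,\pi_\kappa(g)\,\pi_\kappa(\Pi_{N+a})\,\pi_\kappa(g)^{-1}\big]
$$
has both invariances. It is a matrix coefficient of $\pi_\kappa\otimes\pi_\kappa^*$, whose weights are dominated by $\hat\kappa$. So it lies in $\bigoplus_{\kappa'\le\kappa}\mathcal I_{\kappa'}$.

The functions $S_{\kappa'}(X)$ with $\kappa'\le\kappa$ are linearly independent, so they span this sum by dimension. Hence Gram–Schmidt in $L^2(U(n))$, applied to the $S_\kappa(X)$, produces a vector spanning each $\mathcal I_\kappa$.

Now $\Phi_\kappa$ equals $S_\kappa$ plus terms of lower degree. The $\Phi_\kappa$ are orthogonal for (4) with $\beta=2$, by Andréief's identity. So they are the Gram–Schmidt vectors. ∎

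Embed $GL_n(\mathbb F)$ in $GL_n(\mathbb C)$, or in $GL_{2n}(\mathbb C)$ if $\mathbb F=\mathbb H$. The image is Zariski dense. Let $\pi$ be an irreducible rational representation with highest weight vector $e$. If $g=kR$, then $\pi(g)e=t^\pi\,\pi(k)e$, where $t^\pi$ is the highest weight evaluated on the diagonal of $R$. Over $\mathbb H$ that diagonal is $(t_1,t_1,\dots,t_n,t_n)$.

Part (a) below follows the idea of the Schur function averages in [18]. Part (b) is the mechanism behind Hall's Segal–Bargmann transform [19].

**Lemma 7.** *Let $g$ be bi-invariant and let $f$ be a matrix coefficient of $\pi$.*

*(a) If $\mathbb E\,t^\pi<\infty$, then $f(g)$ is integrable and $\mathbb Ef(g)=\mathbb E[t^\pi]\int_{U_n}f(k)\,dk$.*

*(b) If $\mathbb F=\mathbb C$ and $\mathbb E(t^\pi)^2<\infty$, then $\mathbb E|f(g)|^2=\mathbb E[(t^\pi)^2]\int_{U_n}|f(k)|^2dk$. Square integrable coefficients of inequivalent representations are orthogonal.*

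*Here $dk$ is the Haar probability measure.*

*Proof.* By irreducibility and the QR decomposition, the vectors $\pi(k)e$ with $k\in U_n$ span the representation. So $f$ is a finite sum of functions $\ell(\pi(gk_0)e)$, with $\ell$ linear and $k_0\in U_n$. By right invariance, each has the law of $t^\pi\ell(\pi(k)e)$. By left invariance, $k$ is Haar and independent of $t$. This proves (a) and the integrability in (b).

For (b), choose a $U_n$-invariant inner product and write $f(g)=(\pi(g)y',y)$. Replace $g$ by $kg$ and average over $k$. Schur orthogonality gives the orthogonality claim, and also
$$
\mathbb E|f|^2=\|y\|^2\,\mathbb E\|\pi(g)y'\|^2/\dim\pi .
$$
The operator $\mathbb E\,\pi(g)^*\pi(g)$ commutes with $\pi(U_n)$, so it is scalar. Evaluating on $e$ shows that the scalar is $\mathbb E(t^\pi)^2$. ∎

Over $\mathbb R$, the two lemmas and the independence of the $t_i$ give

$$
\mathbb E\,\Phi_\kappa(X)=\prod_{i=1}^N\frac{\lambda_{\kappa_i+N-i}}{\lambda_{N-i}}\;\mathbb E_0\,\Phi_\kappa, \tag{12}
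$$

provided $\lambda_{\kappa_1+N-1}<\infty$. Here $\mathbb E_0$ is the expectation under (4) with $\beta=1$, and we used $\rho_i=-\rho_{n+1-i}=N-i+\frac{s+1}2$.

## 6. Proofs of Theorem 1(ii), (iii) and Theorem 3

**The Hermitian skew product.** We recall the argument of [20]. Let
$$
\mathcal Df=h_0^{-1}\big(x(1-x)h_0f\big)',\qquad d_k=k+1+\tfrac s2 .
$$
Integration by parts shows that $\mathcal D$ is antisymmetric for $(\cdot,\cdot)$, and that
$$
\langle f_1,\mathcal Df_2\rangle_0=-2(f_1,f_2). \tag{13}
$$
The leading term of $\mathcal DP_k$ is $-d_kx^{k+1}$. Antisymmetry then forces
$$
\mathcal DP_k=-d_kP_{k+1}+d_{k-1}\frac{H_k}{H_{k-1}}P_{k-1}, \tag{14}
$$
with the last term absent for $k=0$.

Put $r^0_k=2H_k/d_k$ and
$$
q^0_{2k+1}=-\mathcal DP_{2k}/d_{2k}=P_{2k+1}-(r^0_{2k}/r^0_{2k-1})P_{2k-1}.
$$
By (13), $\langle P_j,q^0_{2k+1}\rangle_0=r^0_{2k}\delta_{j,2k}$. This gives the even–odd and odd–odd relations, and also $\langle1,x\rangle_0=4H_0/(s+2)$.

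Next, $\langle P_{2j},\mathcal DP_{2k+1}\rangle_0=0$. So (14) makes $\langle P_{2j},P_{2k+2}\rangle_0$ a multiple of $\langle P_{2j},P_{2k}\rangle_0$. Induction from $k=j$ shows that all even–even products vanish.

**Proof of Theorem 1(ii).** Let $y_1,y_2$ be the eigenvalues in the size-2 model. Comparing (1) with (2) gives
$$
\langle f_1,f_2\rangle=Z_2\;\mathbb E\,\frac{f_1(y_1)f_2(y_2)-f_1(y_2)f_2(y_1)}{y_2-y_1}. \tag{15}
$$
For $f_1=P_k$ and $f_2=P_l$ with $k<l$, the quotient is $\Phi_{(l-1,k)}$. In the same way,
$$
\langle P_k,P_l\rangle_0=\langle1,x\rangle_0\,\mathbb E_0\Phi_{(l-1,k)}.
$$
By (11), $Z_2=\lambda_0\lambda_1\langle1,x\rangle_0$. By (12), the two expectations differ by the factor $\lambda_k\lambda_l/(\lambda_0\lambda_1)$. This proves (ii). ∎

**Proof of Theorem 1(iii).** By (ii), the linear map $P_k\mapsto P_k/\lambda_k$ carries $\langle\cdot,\cdot\rangle_0$ to $\langle\cdot,\cdot\rangle$. Apply it to $P_{2k}$ and $q^0_{2k+1}$, and rescale the results to be monic. Since $r_k=\lambda_k\lambda_{k+1}r^0_k$, this gives the stated polynomials and norms. Substituting them in
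$$
\mathcal K_N(z,z')=\sum_{k<N/2}\frac{q_{2k+1}(z)q_{2k}(z')-q_{2k}(z)q_{2k+1}(z')}{r_{2k}}
$$
gives the kernel. ∎

**Proof of Theorem 3.** Apply (10) with all $N_j=1$. Almost surely there are $N!$ invariant flags, one for each ordering of the eigenvalues (of the conjugate pairs, over $\mathbb H$).

Over $\mathbb C$, $\operatorname{Syl}=|z_i-z_j|^2$. Over $\mathbb H=\mathbb C\oplus\mathbf j\mathbb C$, $\operatorname{Syl}=|z_i-z_j|^2|z_i-\bar z_j|^2$. This gives both densities. In them, $W$ (over $\mathbb C$) or $|z-\bar z|^2W$ (over $\mathbb H$, symmetrised under conjugation) is proportional to the eigenvalue density of the size-1 model. We now work in that model, where $\rho_1=\frac{s+1}2$.

(i) Normalise $\int W=\Lambda(s+1)H_0$. By Lemma 6, $P_k(X(g))$ is a matrix coefficient of highest weight $(k,0,\dots,0,-k)$. For this weight,
$$
\mathbb E(t^\pi)^2=\Lambda(2k+s+1)/\Lambda(s+1).
$$
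By (4), the Haar average of $|P_k|^2$ is $H_k/H_0$. Lemma 7(b) gives the claim.

(ii) Normalise $\int|z-\bar z|^2W=e_0$. For $k<l$,
$$
\langle\tilde P_k,\tilde P_l\rangle_{\mathbb H}=e_0\,\mathbb E\,\tilde\Phi_{(l-1,k)}(z,\bar z),
$$
where $\tilde\Phi$ is built from the $\tilde P_j$. The complex form of $X(g)$ is (3) with parameters $(2,2a,2b)$. So Lemmas 6 and 7(a) apply, with
$$
\mathbb E\,t^\pi=\Lambda(k+l+2s+1)/\Lambda(2s+2).
$$

For Haar $g$, $z$ is real with density proportional to $x^{2a+1}(1-x)^{2b+1}$, and $\tilde\Phi_{(l-1,k)}=\tilde P_k\tilde P_l'-\tilde P_k'\tilde P_l$. Using (14) with parameters $(2a,2b)$,
$$
\int_0^1(\tilde P_k\tilde P_l'-\tilde P_k'\tilde P_l)\,x^{2a+1}(1-x)^{2b+1}dx=-2(\mathcal D\tilde P_k,\tilde P_l)=2(k+s+1)\tilde H_{k+1}\delta_{l,k+1}.
$$
Hence $\langle\tilde P_k,\tilde P_l\rangle_{\mathbb H}=e_k\delta_{l,k+1}$ for $k<l$.

All products of equal parity therefore vanish. Induction on $k$, using the recursion for $q_{2k}$, gives $\langle q_{2k},\tilde P_{2l+1}\rangle_{\mathbb H}=e_{2k}\delta_{kl}$. ∎

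## 7. Proof of Proposition 2

By uniqueness, $\sigma_m\propto|T|^{L+(n-m)/2}e^{-\operatorname{Tr}TT^{\mathsf T}/2}dT$. So (8) is proportional to
$$
|D|^a|C|^b|T|^{L+N-d}e^{-\operatorname{Tr}TT^{\mathsf T}/2}dT .
$$

**The weight $h$.** Take $d=1$ and first omit the factor $|T|^{L+N-1}$. Then $y=AD$ and $y'=-BC$ are independent, with densities proportional to $|y|^{a/2}K_{a/2}(|y|)$ and $|y'|^{b/2}K_{b/2}(|y'|)$. Substitute $y=rx$ and $y'=r(1-x)$. Then $\det T=r$, $X(T)=x$ and $dy\,dy'=|r|\,dr\,dx$. This gives the formula for $h$, and (11) gives its mass.

**The weight $w$.** Take $d=2$ and put $\ell=L+N-2$. Let
$$
Y=I-X(T)^{-1}=BD^{-1}CA^{-1}.
$$
Since $|T|=|A||D|/|X(T)|$, the measure $|X|^\ell\nu_2$ is the image of a multiple of
$$
|A|^\ell|D|^{a+\ell}|C|^be^{-\operatorname{Tr}TT^{\mathsf T}/2}dT .
$$
Under this finite measure $Y$ is invariant under left rotations, because $B$ is.

Under $\nu_2$, the density of $(\operatorname{Tr}X,\det X)$ is $h(x_1)h(x_2)$ where the spectrum is real, and $w(z)$ elsewhere. Passing to $(\operatorname{Tr}Y,\det Y)$ contributes the Jacobian $|X|^3$. So under $|X|^\ell\nu_2$, the density of $(\operatorname{Tr}Y,\det Y)$ is $\eta(y_1)\eta(y_2)$ where $Y$ has real eigenvalues $y_1,y_2$, and $|z|^{2(L+N+1)}w(z)$ elsewhere.

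Write $Y$ as $R$ times a rotation plus a traceless symmetric matrix, so that $\det Y\le R^2$. Fix $\det Y=\varrho^2$. By rotation invariance, $p=\frac12\operatorname{Tr}Y$ is then distributed as a mixture of the arcsine densities
$$
\delta_R(p)=(R^2-p^2)^{-1/2}\mathbf 1_{|p|<R},\qquad R>\varrho .
$$
Each of these satisfies
$$
\delta_R(\varrho\cos\theta)=\frac1\pi\int_{\mathbb R}\delta_R\big(\sqrt{\varrho^2+\xi^2}\big)\frac{\varrho\sin\theta}{\xi^2+\varrho^2\sin^2\theta}\,d\xi ,
$$
by the elementary integral
$$
\frac1\pi\int_{-\alpha}^{\alpha}\frac{\gamma\,d\xi}{(\xi^2+\gamma^2)\sqrt{\alpha^2-\xi^2}}=\frac1{\sqrt{\alpha^2+\gamma^2}}\qquad(\alpha,\gamma>0).
$$
The mixture satisfies the same identity. Substituting $\xi=\varrho\sinh v$ gives the formula for $w$. ∎

## 8. The Laguerre theorem as a limit

Let $\mathsf A,\mathsf B$ be $N\times(N+a)$ matrices whose pairs of corresponding entries are independent, each pair standard Gaussian with correlation $\tau\in(0,1)$. Up to scale, $\mathsf A\mathsf B^{\mathsf T}$ is the quenched model of [1] with $\nu=a$. Its eigenvalues have density (1), with weights independent of $N$ [7].

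**Corollary 8** (the Laguerre SOP of [1]). *Let $p_k(z)=(-\tau)^kk!\,L_k^a(z/\tau)$. The SOP of $\mathsf A\mathsf B^{\mathsf T}$ are*
$$
p_{2k}\qquad\text{and}\qquad p_{2k+1}-2k(2k+a)\,p_{2k-1},
$$
*with norms proportional to $(2k)!\,(2k+a)!$.*

*Proof.* Take Example 1 over $\mathbb R$ with $N=2$. Let $b\to\infty$ with $L/(n+L)\to\tau^2$.

Form a $4\times n$ matrix $G$ from the first two rows of $(n+L)^{-1/2}g$ and the first two rows of $\tau(n+L)^{1/2}g^{-\mathsf T}$. Its law is right invariant under $O(n)$. Thus $G=(GG^{\mathsf T})^{1/2}O$, where $O$ is an independent uniform $4\times n$ matrix with orthonormal rows.

The $2\times2$ corner of $gg^{\mathsf T}$ is Wishart with $n+L$ degrees of freedom. The inverse of the $2\times2$ corner of $(gg^{\mathsf T})^{-1}$ is Wishart with $L+2$ degrees of freedom. Hence
$$
GG^{\mathsf T}\to\begin{pmatrix}I&\tau I\\\tau I&I\end{pmatrix}\qquad\text{in every }L^p,\ p<\infty .
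$$
The first $2+a$ columns of $\sqrt n\,O$ converge, with all moments, to independent standard Gaussians. So $\tau nX\to\mathsf A\mathsf B^{\mathsf T}$ with all moments.

The quotient in (15) is a polynomial in the matrix entries. The normalised skew product of $\tau nX$ therefore converges to that of $\mathsf A\mathsf B^{\mathsf T}$. The classical Jacobi-to-Laguerre limit gives $(\tau n)^kP_k(z/\tau n)\to p_k(z)$. Equations (5) and (6) give $(\tau n)^2r_j/r_{j-1}\to j(j+a)$. Passing to the limit in Theorem 1(iii) proves the corollary. ∎
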